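\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,amsmath,amsthm,hyperref}
\usepackage[letterpaper, portrait, margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Eo}{\mathcal{E}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\goeso}{\xrightarrow{\mathrm{o}}}
\newcommand{\goesuo}{\xrightarrow{\mathrm{uo}}}
\renewcommand{\mid}{\::\:}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Strong first countability of order convergence]{Strong first countability of order convergence via maximal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

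\subjclass[2020]{Primary 46A19; Secondary 46A40}

\keywords{Convergence structures, vector lattices, order convergence, $\pi$-bases}

\begin{abstract}
We give a short proof of the theorem of Bilokopytov, Bohdanskyi and van der Walt which describes the Archimedean vector lattices with strongly first countable order convergence. The required countable $\pi$-base is produced by a single maximal ideal, with no use of representation theory or disjoint refinements. The same argument applies to unbounded order convergence.
\end{abstract}

\maketitle

\section{Introduction}

Order convergence on a vector lattice is rarely topological, but it is always a convergence structure, see \cite{Beattie:02}, \cite{OBrien:23} and \cite{BCTW}. It therefore makes sense to ask when it has a countable local basis. Bilokopytov, Bohdanskyi and van der Walt answered this question in \cite[Theorem 4.30]{BBW}: for an Archimedean vector lattice $X$ this happens exactly when $X$ has both a countable $\pi$-base and a countable majorizing set. They also expressed the condition in terms of the bands of $X$ and in terms of its Dedekind completion $X^\delta$. Their description is applied in \cite{Teixeira:26}; for another role of countable $\pi$-bases in the study of order convergence see \cite{ARTT}.

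The difficulty lies in extracting a $\pi$-base from a local basis. In \cite{BBW} the problem is moved to the principal ideals of $X^\delta$, then to spaces $C(K)$, and finally to Boolean algebras. There it is solved using the countable supremum property and a result on disjoint refinements, \cite[Proposition 4.24]{BBW}, which is credited to Will Brian and belongs to the theory developed in \cite{Balcar:77} and \cite{Balcar:89}. The converse also passes through $C(K)$. In this paper we prove the full theorem without these steps. They are replaced by one application of Zorn's Lemma to the ideals of a vector lattice, and by a direct construction of the local basis. No result of \cite{BBW} is assumed; the ideas which we borrow are identified where they occur.

Section \ref{Sec: prelim} fixes the terminology. Section \ref{Sec: pi} contains two facts about $\pi$-bases, of which Proposition \ref{key} is the new ingredient. In Section \ref{Sec: order} we deduce the characterisation, Theorem \ref{main}, and then show that the same two facts give its counterpart for unbounded order convergence.

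\section{Generalities}\label{Sec: prelim}

\subsection{Vector lattices}

In all that follows $X$ is an Archimedean vector lattice, and we exclude the trivial case $X=\{0\}$. A set $A\subseteq X_+\setminus\{0\}$ is a \term{$\pi$-base} of $X$ if every $x>0$ dominates a member of $A$; a $\pi$-base of a Boolean algebra is defined in the same way. A sublattice is \term{order dense} if it contains a $\pi$-base. A set $V\subseteq X$ is \term{majorizing} if every element of $X$ is dominated by a member of $V$. We write $I_A$ for the ideal generated by $A$, and $A^d$ for the disjoint complement of $A$, so that $A^{dd}$ is the band generated by $A$. The Boolean algebra of bands of $X$ is denoted by $\Bo_X$. For $v\ge0$, the Boolean algebra $C_v$ consists of the \term{components} of $v$, that is, of all $w$ with $w\wedge(v-w)=0$.

The proof of Theorem \ref{main} needs only textbook facts, for which see \cite{AB:03,AB:06,LZ}. For $x,y,z\ge0$ we have $(x+y)\wedge z\le x\wedge z+y\wedge z$. The Dedekind completion $X^\delta$ is order complete and contains $X$ as an order dense, majorizing sublattice; suprema and infima in $X$ remain such in $X^\delta$. Every band of $X^\delta$ is a projection band, and band projections map $v\ge0$ to components of $v$.

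\subsection{Order convergence}

The filter generated by a filter base $\Eo$ is denoted by $[\Eo]$. For a filter $\Fo$ on $X$ let
\[
U(\Fo):=\{y\in X_+\mid [-y,y]\in\Fo\}.
\]
This set is closed under finite infima. We say that $\Fo$ \term{converges in order} to $0$, written $\Fo\goeso0$, if $U(\Fo)$ is nonempty and has infimum $0$. For the tail filter of a net this is the usual definition. Convergence to other points is obtained by translation.

A \term{local basis} at $0$ for a convergence on $X$ is a family $\Ho$ of subsets of $X$ such that whenever $\Fo\to0$, some filter base $\Eo\subseteq\Fo\cap\Ho$ satisfies $[\Eo]\to0$. A translation invariant convergence is \term{strongly first countable} if it has a countable local basis at $0$, see \cite[Definition 1.6.5]{Beattie:02}. As in \cite{BBW}, $X$ itself is called strongly first countable if its order convergence is.

\section{Countable $\pi$-bases}\label{Sec: pi}

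We begin with a standard consequence of the Archimedean property. The argument is that of \cite[Theorem 1.34]{AB:06}, see also \cite[Remark 4.42]{BBW}.

\begin{lem}\label{arch}
Let $L$ be an additive subgroup of $X$ which contains a $\pi$-base, and let $x\in X$. If $D:=(x+L)\cap X_+$ is nonempty, then $\bigwedge D=0$.
\end{lem}

\begin{proof}
Otherwise $D$ has a lower bound $z>0$, and there is $a\in L$ with $0<a\le z$. Then $D-a\subseteq D$. Hence any $d\in D$ satisfies $na\le d$ for all $n\in\N$, which is impossible.
\end{proof}

We now give a criterion for the existence of a countable $\pi$-base. The idea of collecting the elements below which there is a countable $\pi$-base comes from the proof of \cite[Theorem 4.27]{BBW}. Choosing an ideal which is maximal subject to avoiding a given set is the classical device behind prime ideal theorems; here it is used to obtain an order dense ideal.

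\begin{prop}\label{key}
Suppose that there is a countable set $P\subseteq X_+$ such that $(P\cap J)^d=\{0\}$ for every order dense ideal $J$ of $X$. Then $X$ has a countable $\pi$-base.
\end{prop}

\begin{proof}
Let $G$ consist of those $g\in X$ for which there is a countable set $A_g\subseteq X_+\setminus\{0\}$ such that every $0<y\le\abs{g}$ dominates a member of $A_g$. Clearly, $G$ is solid and contains $0$. It is closed under addition, since $0<y\le\abs{g}+\abs{h}$ forces $y\wedge\abs{g}>0$ or $y\wedge\abs{h}>0$, so that $A_g\cup A_h$ serves for $g+h$. Thus $G$ is an ideal. By Zorn's Lemma there is an ideal $J$ which is maximal subject to
\[
G\subseteq J\qquad\text{and}\qquad P\cap J=P\cap G.
\]

We claim that $J$ is order dense. If not, there is $b>0$ disjoint from $J$. Let $0<y\le b$. Since $y\notin J$, by maximality the ideal $J+I_y$ contains some $p\in P\setminus J$. Write $p\le j+ky$ with $j\in J_+$ and $k\in\N$. As $j\wedge b=0$, we get $p\wedge b\le ky$. Moreover, $p\wedge b\ne0$, for otherwise $p\wedge ky=0$, whence $p\le j$ and $p\in J$. Thus
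\[
0<\tfrac1k(p\wedge b)\le y.
\]
There are only countably many vectors $\frac1k(p\wedge b)$ with $p\in P$ and $k\in\N$, and so $b\in G\subseteq J$. This contradicts the choice of $b$ and proves the claim.\medskip

By the hypothesis, $(P\cap G)^d=(P\cap J)^d=\{0\}$. Hence for every $x>0$ there is $p\in P\cap G$ with $x\wedge p>0$, and $x\wedge p$ dominates a member of $A_p$. Therefore $\bigcup_{p\in P\cap G}A_p$ is a countable $\pi$-base of $X$.
\end{proof}

\section{Strong first countability}\label{Sec: order}

\subsection{The characterisation}

The first step is to replace the sets of a local basis by their suprema in $X^\delta$, as is done for $\sigma$-order convergence in \cite[Theorem 4.13]{BBW}.

\begin{lem}\label{sup}
If $X$ is strongly first countable, then there is a countable set $S\subseteq X^\delta_+$ with the following property: whenever $D\downarrow0$ in $X$ and $0<x\in X^\delta$, there are $d\in D$ and $s\in S$ such that $d\le s$ and $x\not\le s$.
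\end{lem}

\begin{proof}
Let $\Ho$ be a countable local basis at $0$. Let $S$ consist of the vectors $s_H:=\bigvee_{h\in H}\abs{h}\in X^\delta$, where $H\in\Ho$ is nonempty and order bounded. The filter $\Fo$ generated by the intervals $[-d,d]$, $d\in D$, converges in order to $0$. Choose a filter base $\Eo\subseteq\Fo\cap\Ho$ with $[\Eo]\goeso0$. Since $U([\Eo])$ has infimum $0$, it contains some $y$ with $x\not\le y$. There are $H\in\Eo$ and $d\in D$ such that $[-d,d]\subseteq H\subseteq[-y,y]$. Then $d\le s_H\le y$, and so $x\not\le s_H$.
\end{proof}

We can now prove \cite[Theorem 4.30]{BBW}.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is strongly first countable;
\item $X_+\setminus\{0\}=\bigcup_{n\in\N}[a_n,b_n]$ for some sequences $(a_n)$ and $(b_n)$ in $X_+$;
\item $\Bo_X$ has a countable $\pi$-base, and $X=I_{\{v_n\}}$ for some increasing sequence $(v_n)$ in $X_+$;
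\item $X^\delta_+\setminus\{0\}=\bigcup_{n\in\N}[a_n,b_n]$ for some sequences $(a_n)$ and $(b_n)$ in $X^\delta_+$;
\item $X^\delta=I_{\{v_n\}}$ for some increasing sequence $(v_n)$ in $X^\delta_+$ such that each $C_{v_n}$, taken in $X^\delta$, has a countable $\pi$-base.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (ii) says precisely that $X$ has a countable $\pi$-base $A$ and a countable majorizing set $V\subseteq X_+$. In one direction take $A=\{a_n\}$ and $V=\{b_n\}$, and in the other enumerate $A\times V$. Condition (iv) says the same about $X^\delta$. Since $X$ is order dense and majorizing in $X^\delta$, it follows that (ii)$\Leftrightarrow$(iv).\medskip

(i)$\Rightarrow$(iv): Let $S$ be as in Lemma \ref{sup}. For $0<x\in X$, the lemma applied to $D=\{\frac1nx\}_{n\in\N}$ gives $x\le ns$ for some $n\in\N$ and $s\in S$. Choosing an element of $X$ above each vector $ns$, we obtain a countable set $V\subseteq X_+$ which is majorizing in $X$, hence in $X^\delta$. It remains to check that
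\[
P:=\{(v-s)^+\mid v\in V,\ s\in S\}
\]
satisfies the hypothesis of Proposition \ref{key} in $X^\delta$.

Let $J$ be an order dense ideal of $X^\delta$, let $0<x\in X^\delta$, and take $v\in V$ with $x\le v$. Since $J\cap X$ is an order dense ideal of $X$, the set
\[
D:=\{d\in X_+\mid v-d\in J\}
\]
contains $v$, is closed under finite infima, and has infimum $0$ by Lemma \ref{arch}. Hence there are $d\in D$ and $s\in S$ with $d\le s$ and $x\not\le s$. For $p:=(v-s)^+\in P$ we have
\[
p\le(v-d)^+\in J\qquad\text{and}\qquad p\wedge x\ge(x-s)^+>0.
\]
Thus $p\in P\cap J$ and $x$ is not disjoint from $p$. We conclude that $(P\cap J)^d=\{0\}$.\medskip

(ii)$\Rightarrow$(i): Let $L$ be the smallest additive subgroup of $X$ which contains $A\cup V$ and is closed under finite infima. It is countable, and we show that $\Ho:=\{[-c,c]\mid c\in L\cap X_+\}$ is a local basis at $0$. Let $\Fo\goeso0$. For every $y\in U(\Fo)$ the set $\{c\in L\mid c\ge y\}$ is nonempty and contained in $U(\Fo)$, and its infimum is $y$ by Lemma \ref{arch} with $x=-y$. Hence $L\cap U(\Fo)$ is nonempty and has infimum $0$; it is also closed under finite infima. Therefore $\Eo:=\{[-c,c]\mid c\in L\cap U(\Fo)\}$ is a filter base in $\Fo\cap\Ho$, and $[\Eo]\goeso0$.\medskip

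The remaining implications are routine translations between vectors, bands and components, and we follow \cite{BBW} in them.\medskip

(ii)$\Rightarrow$(iii): Put $v_n:=b_1+\dots+b_n$. Every nonzero band contains some $a_n$, and so the bands $a_n^{dd}$ form a $\pi$-base of $\Bo_X$.\medskip

(iii)$\Rightarrow$(v): As $X$ is majorizing, $(v_n)$ generates $X^\delta$ as an ideal. Let $\{B_m\}_{m\in\N}$ be a $\pi$-base of $\Bo_X$, and let $Q_m$ be the projection onto the band generated by $B_m$ in $X^\delta$. Let $w$ be a nonzero component of $v_n$ in $X^\delta$. Then $X\cap w^{dd}$ is a nonzero band of $X$, so it contains some $B_m$. The projection onto $w^{dd}$ maps $v_n$ to $w$, hence $Q_mv_n\le w$. Also $Q_mv_n\ne0$, because $\{0\}\ne B_m\subseteq v_n^{dd}$. Thus the nonzero vectors $Q_mv_n$, $m\in\N$, form a $\pi$-base of $C_{v_n}$.\medskip

(v)$\Rightarrow$(iv): The vectors $kv_n$, $k,n\in\N$, form a majorizing set. Let $A_n$ be a countable $\pi$-base of $C_{v_n}$. Given $0<x\in X^\delta$, choose $n$ with $x\in I_{v_n}$, and then $k$ with $y:=(x-\frac1kv_n)^+>0$. Let $Q$ be the projection onto $y^{dd}$. Then $Q(x-\frac1kv_n)=y\ge0$, so that $\frac1kQv_n\le Qx\le x$. Since $0<y\in I_{v_n}$, the component $Qv_n$ is nonzero, and so it dominates some $a\in A_n$. Thus $\{\frac1ka\mid k,n\in\N,\ a\in A_n\}$ is a countable $\pi$-base of $X^\delta$.
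\end{proof}

\subsection{Unbounded order convergence}

The results of Section \ref{Sec: pi} also yield the equivalence of conditions (i) and (v) in \cite[Theorem 4.40]{BBW}. Recall that $x_\alpha\goesuo0$ means that $\abs{x_\alpha}\wedge u\goeso0$ for every $u\in X_+$. The universal completion $X^u$ is order complete, has a weak unit $e$, and contains $X$ as an order dense sublattice, see \cite[Section 7.2]{AB:03}. By \cite[Theorem 3.2 and Corollary 3.5]{GTX}, a net in $X$ satisfies $x_\alpha\goesuo0$ in $X$ if and only if $\abs{x_\alpha}\wedge e\goeso0$ in $X^u$. For $y\in[0,e]\subseteq X^u$ put $N_y:=\{x\in X\mid\abs{x}\wedge e\le y\}$. Then a filter $\Fo$ on $X$ satisfies $\Fo\goesuo0$ if and only if
\[
W(\Fo):=\{y\in[0,e]\mid N_y\in\Fo\}
\]
has infimum $0$ in $X^u$. Note that $e\in W(\Fo)$, and that $N_y\cap N_z=N_{y\wedge z}$.

\begin{thm}\label{uo}
Unbounded order convergence on $X$ is strongly first countable if and only if $X$ has a countable $\pi$-base.
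\end{thm}

\begin{proof}
By order density, $X$ has a countable $\pi$-base if and only if $X^u$ does.\medskip

Necessity: Let $\Ho$ be a countable local basis at $0$, consisting of nonempty sets. For $H\in\Ho$ put $s_H:=\bigvee_{h\in H}(\abs{h}\wedge e)$, and let $P:=\{e-s_H\mid H\in\Ho\}$. Let $J$ be an order dense ideal of $X^u$. By Lemma \ref{arch}, $D:=(e+J)\cap[0,e]\downarrow0$, so the sets $N_d$, $d\in D$, generate a filter $\Fo\goesuo0$. Choose a filter base $\Eo\subseteq\Fo\cap\Ho$ with $[\Eo]\goesuo0$. Each $H\in\Eo$ contains $N_d\supseteq X\cap[0,d]$ for some $d\in D$. The supremum of $X\cap[0,d]$ is $d$, by Lemma \ref{arch} applied in $X^u$ with $L=X$ and $x=d$. Hence $s_H\ge d$, and so $e-s_H\in P\cap J$. On the other hand, every $y\in W([\Eo])$ dominates $s_H$ for some $H\in\Eo$, whence $\bigvee_{H\in\Eo}(e-s_H)=e$. Therefore $(P\cap J)^d\subseteq\{e\}^d=\{0\}$, and Proposition \ref{key} applies to $X^u$.\medskip

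Sufficiency: Let $L$ be a countable additive subgroup of $X^u$ which is closed under finite infima and contains $e$ and a $\pi$-base. Let $\Fo\goesuo0$. By Lemma \ref{arch}, every $y\in W(\Fo)$ is the infimum of $\{c\in L\mid c\ge y\}$, and hence of $L\cap[y,e]\subseteq W(\Fo)$. It follows that the sets $N_c$, $c\in L\cap W(\Fo)$, form a filter base $\Eo\subseteq\Fo$ with $[\Eo]\goesuo0$. Thus $\{N_c\mid c\in L\cap[0,e]\}$ is a countable local basis at $0$.
\end{proof}

\end{document}
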